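\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The singly periodic genus-one helicoid]{A Short Construction of the
Singly Periodic Genus-One Helicoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hoffman, Karcher and
Wei that there is a complete embedded minimal surface, invariant under a
vertical translation, whose quotient is a torus with two helicoidal ends. The
surface is parametrized by a holomorphic function whose imaginary part is a
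horizontal coordinate. The two period integrals then have the same form, and
each changes sign across a square. Embeddedness follows by watching the other
two coordinates rise and fall along parallel lines.
\end{abstract}

\maketitle

\section*{Introduction}

This paper contains a new proof of the following theorem of Hoffman, Karcher
and Wei \cite{HKW}. We write $R_j$ for the half-turn of $\R^3$ about the
$x_j$-axis.

\begin{main}
There is a complete, connected, properly embedded minimal surface
$M\subset\R^3$, invariant under a translation $(0,0,T)$, with these properties.
\begin{enumerate}
\item[(a)] The quotient of $M$ by the translation is a twice-punctured torus.
Each of its ends is asymptotic to one full turn of the helicoid.
\item[(b)] The lines on $M$ are the $x_3$-axis and the horizontal lines
$\{x_1=0,\ x_3=nT/2\}$, $n\in\Z$.
\item[(c)] Modulo the translation, the nontrivial symmetries of $M$ are $R_3$,
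$R_2$ and their composition $R_1$.
\end{enumerate}
\end{main}

All the lines lie in the plane $x_1=0$. This suggests using as parameter the
holomorphic function $z$ with $\Im z=x_1$. In Section~1 we write down the
Weierstrass data in terms of $z$ and reduce the period problem to the vanishing
of two integrals over complementary arcs of the unit semicircle (Theorem~1). In
Section~2 one elementary inequality, applied to both integrals, produces a
common zero (Theorem~2). In Section~3 we show that every common zero gives an
embedded surface (Theorem~3). The sections of the surface by the planes
$x_1=\mathrm{const}$ are the images of horizontal lines in the $z$-plane, and
the period conditions supply the signs needed to see that these curves do not
cross. Beyond textbook complex analysis and minimal surface theory, we use only
the Poincar\'e--Miranda theorem in a square.

\medskip

The proof in \cite{HKW} solves one period condition along a curve and follows
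the sign of the other into a degenerate corner, where close estimates are
needed. It then cuts the quotient into four pieces, proves by a study of their
boundaries and a covering argument that they are graphs, and separates the
graphs by the maximum principle. Weber, Hoffman and Wolf \cite{WHW} treat the
periods with flat structures: a slit-plane model determines the torus, and the
punctures are then moved to close the vertical period. Ferrer and Mart\'\i n
\cite{FM} obtain existence, embeddedness and uniqueness by deforming a family
of minimal disks bounded by lines. Hoffman and White \cite{HW} avoid periods by
taking limits of unstable minimal disks. The last three papers also construct
other surfaces, which we do not consider.

Up to a change of variables, our Weierstrass data and period integrals are
those of \cite{HKW}, and so are the four pieces. The Poincar\'e--Miranda
theorem has been applied to other period problems, for example in \cite{MT}.
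Proving that a harmonic map is injective by monotonicity along horizontal lines
is the idea of the shear construction of Clunie and Sheil-Small \cite{CS}. What
appears to be new is the choice of coordinate and parameters, and the arguments
of Sections~2 and~3 that this choice allows.

\section{The Weierstrass Representation}

\subsection{The data}
Fix $(a,b)\in(-1,1)^2$ and put
\begin{equation}\label{st}
t=\tfrac12(z+z^{-1}),\qquad s=r(t-b)-1,\qquad r=\frac{1+a}{1-b}.
\end{equation}
Thus $s$ is the increasing affine function of $t$ that takes $[b,1]$ onto
$[-1,a]$. It equals $1$ when $t$ equals
\[
c:=1+\frac{(1-a)(1-b)}{1+a}>1 .
\]
As a function of $z$, $s^2-1=r^2(t-b)(t-c)$ has four simple zeros
$e^{\pm i\beta}$ and $\lambda^{\pm1}$, where $\cos\beta=b$, $0<\beta<\pi$, and
$0<\lambda<1$. So the compact Riemann surface $\Sigma$ of
\[
q^2=s^2-1
\]
is a torus, on which $z$ has degree two and is branched over these four points.
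Let $\Sigma^*$ be $\Sigma$ punctured at the two points where $z=\infty$.

We take $g=s-q$ and $dh=-i\,dz/q$. Then $g^{-1}=s+q$, and the Weierstrass form
is
\begin{equation}\label{Phi}
\Phi=\Bigl(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Bigr)dh
=\Bigl(-i,\ \frac sq,\ -\frac iq\Bigr)dz .
\end{equation}
The form $dz/(zq)$ has no zeros or poles on $\Sigma$. The functions $zq$, $zs$,
$z$ are holomorphic on $\Sigma^*$ and have no common zero. Hence $\Phi$ is
holomorphic and nowhere zero on $\Sigma^*$, and $\Re\int\Phi$ is locally a
conformal minimal immersion with Gauss map $g$.

The involutions $\iota(z,q)=(z,-q)$ and $\mu(z,q)=(\bar z,\bar q)$ satisfy
\begin{equation}\label{sym}
g\circ\iota=1/g,\qquad \iota^*\Re\Phi=R_1\Re\Phi,\qquad
\mu^*\Re\Phi=R_2\Re\Phi .
\end{equation}

\subsection{The ends and the real curves}
At one puncture $g=0$, and at the other $g=\infty$. Near the first,
$s/q=1+O(z^{-2})$ and $1/q=2/(rz)+O(z^{-2})$, so
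\begin{equation}\label{end}
\Re\int\Phi=\Bigl(\Im z,\ \Re z,\ \frac2r\arg z\Bigr)
+\mathrm{const}+O(|z|^{-1}).
\end{equation}
The period around this puncture is $(0,0,\pm T)$, where $T:=4\pi/r$.

The set $\Gamma\subset\Sigma^*$ on which $z$ is real is the union of three
curves,
\[
L=\{z\le\lambda\},\qquad A=\{\lambda\le z\le\lambda^{-1}\},\qquad
L'=\{z\ge\lambda^{-1}\}.
\]
The curve $A$ is closed. Each of $L$ and $L'$ runs from one puncture to the
other, and they cross $A$ at the branch points $O$ (where $z=\lambda$) and $O'$
(where $z=\lambda^{-1}$), respectively. On $L$ and $L'$, $q$ is real, so
$\mu$ is the identity and only $x_2$ varies. On $A$, $q$ is imaginary, so
$\mu=\iota$ and only $x_3$ varies.

\subsection{Half of the surface}
The region $P=\{\Im z>0\}\subset\Sigma^*$ covers a half-plane twice, with a
single branch point $p_0$ over $e^{i\beta}$. It is therefore simply connected,
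and we may define $X=(x_1,x_2,x_3):P\to\R^3$ by
\[
X(p)=(\sin\beta,0,0)+\Re\int_{p_0}^p\Phi .
\]
Then $x_1=\Im z$ and $X\circ\iota=R_1X$.

Let $D=\{p\in P:|g|\le1\}$, so that $P=D\cup\iota D$. We have $|g|=1$ exactly
when $s\in[-1,1]$. In the upper half-plane this happens on the arc
$\{e^{i\psi}:0<\psi\le\beta\}$. So $z$ identifies $D$ with the upper half-plane
slit along this arc, the two banks of the slit being counted separately. The
banks meet at $p_0$ and are interchanged by $\iota$. We call the one facing the
origin the \emph{inner} bank.

\begin{lemma}\label{mono}
Move to the right along a horizontal line in the interior of $D$. Then $x_2$
strictly increases. The height $x_3$ strictly increases where $|z|<1$ and
strictly decreases where $|z|>1$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, the derivatives of $x_2$ and $x_3$ with respect to $\Re z$ are
\[
\Re\frac sq=\frac{1-|g|^4}{|1-g^2|^2},\qquad
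\Im\frac1q=\frac{2(1+|g|^2)\Im g}{|1-g^2|^2}.
\]
The first is positive. Taking imaginary parts in \eqref{st} gives
$(1-|g|^{-2})\Im g=r(1-|z|^{-2})\Im z$, so $\Im g$ has the sign of $1-|z|$.
\end{proof}

Next we integrate from $p_0$ along the semicircle $z=e^{i\psi}$, on which
$t=\cos\psi$. For $\psi>\beta$ we have $-1<g<0$, so $q=-|q|$. On the inner bank
$|g|=1$ and $\Im g\ge0$, so $q=-i|q|$. Hence
\begin{align}
x_3&=-\int_\beta^\psi\frac{\cos\psi}{|q|}\,d\psi
&&\text{for }\beta\le\psi\le\pi,\label{arc}\\
(x_2,x_3)&=\int_\psi^\beta\frac{(s\cos\psi,\ \sin\psi)}{|q|}\,d\psi
&&\text{on the inner bank.}\label{bank}
\end{align}
On the outer bank, $(x_2,x_3)$ is the negative of \eqref{bank}. The horizontal
and vertical \emph{period integrals} are
\begin{equation}\label{HV}
H=\int_0^\beta\frac{s\cos\psi}{|q|}\,d\psi,\qquad
V=\int_\beta^\pi\frac{\cos\psi}{|q|}\,d\psi .
\end{equation}

They determine the boundary values of $X|_D$ on the real axis. By Section~1.2
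and \eqref{bank}, $x_2=H$ on $[\lambda,1)$ and $x_2=-H$ on $(1,\lambda^{-1}]$.
By Section~1.2 and \eqref{arc}, $x_3=-V$ on $(-\infty,\lambda]$. Then
\eqref{end} gives
\begin{equation}\label{height}
x_3=-V+\frac2r(\arg z-\pi)+O(|z|^{-1})\quad\text{in }D,
\end{equation}
so $x_3=-V-T/2$ on $[\lambda^{-1},\infty)$. In particular, the limits of $X|_D$
at $O$ and $O'$ are
\begin{equation}\label{corners}
(0,H,-V)\qquad\text{and}\qquad(0,-H,-V-T/2).
\end{equation}
The half of $A$ on which $\Im g>0$ borders $D$ over $[\lambda,1)$ and $\iota D$
over $(1,\lambda^{-1}]$. On it $\Im(1/q)>0$. Therefore
\begin{equation}\label{axis}
\text{along this half of $A$, $x_3$ increases strictly from $-V$ to $V+T/2$.}
\end{equation}
The other half of $A$ is its image under $\iota$.

\subsection{The period conditions}
Let $N=\R^3/\Z(0,0,T)$.

\begin{theorem}
Suppose that $H=V=0$. Then $|x_3|<T/2$ on $P$, and $X$ extends to a proper
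conformal minimal immersion $X:\Sigma^*\to N$ with $x_1=\Im z$,
$X\circ\iota=R_1X$ and $X\circ\mu=R_2X$. Moreover:
\begin{enumerate}
\item[(i)] $X$ maps $\Gamma$ one-to-one onto the union of the vertical axis of
$N$ and the two lines $\{x_1=0,\ x_3=0\}$ and $\{x_1=0,\ x_3=T/2\}$;
\item[(ii)] each end is asymptotic to one full turn of the helicoid
$\{(u\sin v,\,u\cos v,\,2v/r)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~1.3, all limiting values of $x_3$ on $\Gamma$ and at the punctures
lie in $[-T/2,T/2]$. As $x_3$ is harmonic and nonconstant, $|x_3|<T/2$ on $P$.

The region $P$ approaches each point of $\Gamma\setminus\{O,O'\}$ from one side
only. It approaches each of $O$ and $O'$ in two opposite quadrants, one in $D$
and one in $\iota D$. By \eqref{corners}, the two limits of $X$ at $O$ are both
$0$, and the two limits at $O'$ are $(0,0,\pm T/2)$. So $X$ extends
continuously to a map $P\cup\Gamma\to N$. It sends $L$, $L'$ and $A$ into the
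three lines in (i).

On $\Gamma$ we have $X\circ\mu=R_2X$. Indeed, $\mu$ fixes $L\cup L'$ pointwise
and $R_2$ fixes the two horizontal lines of $N$ pointwise, while $\mu=\iota$ on
$A$ and $R_2=R_1$ on the vertical axis. Setting $X=R_2\circ X\circ\mu$ on
$\mu P$ therefore gives a continuous map $\Sigma^*\to N$. By \eqref{sym},
$dX=\Re\Phi$ off $\Gamma$, and hence everywhere. Thus $X$ is a conformal
minimal immersion with the stated symmetries. It is proper by \eqref{end}.

Since $X$ is an immersion, $x_2$ is strictly monotone on $L$ and on $L'$, and
by \eqref{end} it takes all real values on each. By \eqref{axis}, $A$ goes
exactly once around the vertical axis of $N$. This proves (i).

Near the puncture where $g=0$ we have $x_2+ix_1=z+O(1)$, so \eqref{height}
becomes $x_3=\frac2r\bigl(\arg(x_2+ix_1)-\pi\bigr)+O(|z|^{-1})$ modulo $T$.
Without the error term, this is the equation of the half $u<0$ of the helicoid,
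which makes one full turn in $N$. The other end is the image of this one under
$R_1$, which interchanges the two halves. This proves (ii).
\end{proof}

\subsection{The converse}
This subsection is not needed for the Main Theorem. It shows that Theorem~3
applies to every surface of the kind considered in \cite[Section~1]{HKW}.

\begin{proposition}
Consider a conformal minimal immersion of a twice-punctured torus into $\R^3$
modulo a vertical translation. Assume that
\begin{enumerate}
\item[(i)] the ends are single helicoidal turns: $dh$ has simple poles at the
punctures, $g$ has a simple zero at one and a simple pole at the other, and the
period around each generates the translations;
\item[(ii)] $R_2$ and $R_3$ are induced by anticonformal involutions $\mu$ and
$\nu$ with a common fixed point, and the fixed set of $\nu$ is one curve,
mapped one-to-one onto the vertical axis.
\end{enumerate}
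Then, up to a similarity, it is one of the immersions of Theorem~1.
\end{proposition}

\begin{proof}
The map $\iota=\mu\nu$ is holomorphic, has a fixed point and induces $R_1$. So
it is an involution whose quotient is a sphere, $g\circ\iota=1/g$, and $\iota$
interchanges the punctures. The first component of $\Phi$ descends to the
sphere, where its only pole is double. It therefore equals $-i\,dz$ for a
coordinate $z$ with $x_1=\Im z$. Then $z\circ\mu=\bar z$, and \eqref{Phi} holds
with $s=\frac12(g^{-1}+g)$ and $q=\frac12(g^{-1}-g)$.

Since $dh$ has two zeros, $g$ has degree two. As $g\circ\mu=\bar g$, $s$ is a
real rational function of $z$ of degree two, with a simple pole at $\infty$.
After a real translation of $z$, $s=k_1z+k_0+k_{-1}z^{-1}$. The torus is the
surface $q^2=s^2-1$, so $s^2=1$ has four simple roots. The fixed set of $\nu$
lies over $\{z\in\R:|s|\le1\}$ and is connected, so exactly two roots are real.
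This excludes $k_1k_{-1}<0$, and by scaling we may assume $k_1=k_{-1}$. Now $s$
is an affine function of $t$, and exactly one of the two values of $t$ at which
$s=\pm1$ lies in $(-1,1)$. Changing the signs of $s$ and $z$ if necessary,
which moves the surface by an isometry, we arrive at \eqref{st}.

By \eqref{corners} the two limits of $x_2$ at $O$ are $\pm H$, so $H=0$. By
\eqref{axis} the curve $A$ has length $T+4V$, so $V=0$.
\end{proof}

\begin{remark}
The parameters $(\rho,\lambda)$ of \cite{HKW}, with $\lambda<1$, are our
$\lambda$ and $\sin\rho=(1-bc)/(c-b)$. The substitution
$t=(1-c\sin\phi)/(c-\sin\phi)$ turns $V$ and $H$ into nonzero multiples of the
integrals (1.22) and (1.23) in the arXiv version of that paper.
\end{remark}

\section{Existence}

\begin{theorem}
There is a pair $(a,b)\in(0,1)^2$ for which $H=V=0$.
\end{theorem}

We use the Poincar\'e--Miranda theorem (see \cite{Vr}): \emph{if $H$ and $V$
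are continuous on a closed square, $H$ is negative on the left side and
positive on the right side, and $V$ is negative on the bottom and positive on
the top, then $H$ and $V$ have a common zero in the interior.}

\begin{proof}
Let $0\le a,b<1$. In \eqref{HV}, take $s$ as the variable in $H$ and $t$ as the
variable in $V$. Since $1-t=(a-s)/r$ and $|q|^2=|1-s^2|=r^2|t-b|(c-t)$, we get
\begin{align*}
\sqrt r\,H&=\int_{-1}^a\frac{t}{\sqrt{1+t}}\;
\frac{s\,ds}{\sqrt{(1-s^2)(a-s)}},\\
r\,V&=\int_{-1}^b\frac{1}{\sqrt{c-t}}\;
\frac{t\,dt}{\sqrt{(1-t^2)(b-t)}}.
\end{align*}
Both are continuous in $(a,b)$, as one sees by rescaling the intervals of
integration to a fixed one. Both have the form
\[
I=\int_{-1}^x k(u)\,\frac{u\,du}{\sqrt{(1-u^2)(x-u)}},
\]
with $x=a$ for $H$ and $x=b$ for $V$, where
\[
0<k\le1\ \text{ on }(-1,0),\qquad k\ge\tfrac13\ \text{ on }(0,x).
\]
For $V$ these bounds hold because $1<c\le2$. For $H$ they hold because $0<t<1$,
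and because $1-t\le a/r\le\frac12$ when $s\ge0$.

If $x=0$, then $I<0$. For any $x\in[0,1)$ we have $|u|\le\sqrt{x-u}$ on
$(-1,0)$ and $x-u\le1-u^2$ on $(0,x)$, so
\[
I\ \ge\ -\int_{-1}^0\frac{du}{\sqrt{1-u^2}}+\frac13\int_0^x\frac{u\,du}{1-u^2}
\ =\ -\frac\pi2+\frac16\log\frac1{1-x^2}.
\]
Choose $x_*<1$ making the right side positive. On the square $[0,x_*]^2$, $H$
is negative where $a=0$ and positive where $a=x_*$, and $V$ is negative where
$b=0$ and positive where $b=x_*$. So they have a common zero inside it.
\end{proof}

\section{Embeddedness}

\begin{theorem}
For every $(a,b)\in(-1,1)^2$ with $H=V=0$, the immersion $X:\Sigma^*\to N$ is
an embedding.
\end{theorem}

The point is to show that $X(D)$ is a graph over part of the $(x_1,x_2)$-plane
and that it lies below its image under $R_1$. Both facts can be read off one
horizontal line of the $z$-plane at a time. We assume $H=V=0$ from now on.

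\subsection{Signs on the unit circle}

\begin{lemma}\label{signs}
We have $\beta<\pi/2$. At the points $e^{i\psi}\in D$ with
$\beta\le\psi<\pi$ we have $x_3\le0$. On the inner bank, except at $p_0$, we
have $x_2<0<x_3$.
\end{lemma}

\begin{proof}
Since $V=0$, $\cos\psi$ changes sign on $(\beta,\pi)$, so $\beta<\pi/2$. The
integrand of $V$ is first positive and then negative, and its total integral is
zero. Hence \eqref{arc} is nonpositive.

On $(0,\beta)$, $\cos\psi$ is positive and $s$ decreases. Since $H=0$, the
integrand of $H$ is also first positive and then negative, with total integral
zero. Hence the first component of \eqref{bank} is negative for $0<\psi<\beta$.
The second has a positive integrand.
\end{proof}

\subsection{The sections $x_1=\mathrm{const}$}

\begin{proposition}\label{sections}
Let $p,p'\in D$ satisfy $x_1(p)=x_1(p')$.
\begin{enumerate}
\item[(i)] If $x_2(p)=x_2(p')$, then $p=p'$.
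\item[(ii)] If $x_2(p)=-x_2(p')$ and neither point is on the slit, then
$x_3(p)+x_3(p')<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both points lie on a line $\ell=\{\Im z=\eta\}$, which we follow from left to
right. By \eqref{height}, $x_3$ tends to $0$ at the left end. By
Lemma~\ref{mono}, it then decreases until $\ell$ enters the unit disk,
increases inside the disk, and decreases after $\ell$ leaves it. Since
$\beta<\pi/2$, the line can meet the slit only where it leaves the disk.

Suppose first that $\eta\ge\sin\beta$. Then $\ell$ misses the slit, except
possibly for its tip. So $x_2$ increases along all of $\ell$, which gives (i).
If $\eta\ge1$, then $x_3<0$ on $\ell$. If $\eta<1$, then $x_3\le0$ at the point
where $\ell$ leaves the disk, by Lemma~\ref{signs}, and therefore $x_3<0$ at
every other point of $\ell$. The exit point is either the tip or has $x_3<0$,
because $V=0$ and \eqref{arc} vanishes only at $\psi=\beta$ and $\psi=\pi$.
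This gives (ii).

Suppose now that $\eta<\sin\beta$. The slit cuts $\ell$ into two rays. By
Lemma~\ref{signs}, the left ray ends on the inner bank at a point where
$(x_2,x_3)=(-m,n)$, with $m,n>0$. The right ray begins on the outer bank, where
$(x_2,x_3)=(m,-n)$. Away from these two endpoints,
\begin{align*}
x_2&<-m,& x_3&<n&&\text{on the left ray,}\\
x_2&>m,& x_3&<-n&&\text{on the right ray.}
\end{align*}
Since $x_2$ increases on each ray, (i) follows. In (ii) the two points must lie
on different rays, so $x_3(p)+x_3(p')<n-n=0$.
\end{proof}

\subsection{The proof of Theorem 3}
As $X$ is a proper immersion, it is enough to show that it is one-to-one. The
sets $P$, $\Gamma$ and $\mu P$ have disjoint images, distinguished by the sign
of $x_1$, and $X$ is one-to-one on $\Gamma$ by Theorem~1. Since
$X\circ\mu=R_2X$ and $|x_3|<T/2$ on $P$, it remains to consider $X:P\to\R^3$.

Suppose that $X(p)=X(p')$ with $p\ne p'$. By Proposition~\ref{sections}(i), the
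two points cannot both lie in $D$ or both lie in $\iota D$. So we may assume
that $p$ and $\iota p'$ lie in $D$ and are not on the slit. But
$X(\iota p')=R_1X(p)=(x_1,-x_2,-x_3)(p)$, which contradicts
Proposition~\ref{sections}(ii). \qed

\subsection{The proof of the Main Theorem}
Take $(a,b)$ from Theorem~2, and let $M\subset\R^3$ be the preimage of
$X(\Sigma^*)$. By Theorems~1 and~3, $M$ is a properly embedded, hence complete,
minimal surface. It is connected because the period around a puncture is
$(0,0,\pm T)$. It satisfies (a), contains the lines in (b), and has the
symmetries in (c). We must only exclude further symmetries and lines.

Let $S$ be an isometry of $\R^3$ that preserves $M$, and let $Z$ be the
$x_3$-axis. The normal of $M$ is almost vertical far from $Z$. Considering
points of $M$ far from both $Z$ and $S^{-1}Z$, we see that $S$ preserves the
vertical direction. So $S$ induces a conformal or anticonformal automorphism
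$f$ of $\Sigma$. This preserves the punctures $\{z=\infty\}$ and the remaining
points with vertical normal, $\{z=0\}$. Hence $z\circ f=kz$ or $k\bar z$ for a
constant $k$. The corresponding map of the $z$-plane permutes the branch values
$\lambda$, $e^{\pm i\beta}$, $\lambda^{-1}$, and must fix the one of least
modulus. Thus $k=1$, and $f$ is the identity, $\iota$, $\mu$ or $\iota\mu$. As
$M$ is not planar, $f$ determines $S$ modulo the translation. This proves (c).

Finally, by Schwarz reflection, any line on $M$ is fixed pointwise by a
nontrivial symmetry. The fixed points of $\iota$ are isolated, and those of
$\mu$ and $\iota\mu$ in $\Sigma^*$ make up $\Gamma$. This proves (b). \qed

\begin{thebibliography}{9}

\bibitem{CS} J. Clunie and T. Sheil-Small, \emph{Harmonic univalent functions},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 3--25.

\bibitem{FM} L. Ferrer and F. Mart\'\i n, \emph{Minimal surfaces with
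helicoidal ends}, Math. Z. \textbf{250} (2005), 807--839; arXiv:math/0405588.

\bibitem{HKW} D. Hoffman, H. Karcher and F. Wei, \emph{The singly periodic
genus-one helicoid}, Comment. Math. Helv. \textbf{74} (1999), 248--279;
arXiv:math/9605222.

\bibitem{HW} D. Hoffman and B. White, \emph{Genus-one helicoids from a
variational point of view}, Comment. Math. Helv. \textbf{83} (2008), 767--813;
arXiv:math/0610630.

\bibitem{MT} L. Mazet and M. Traizet, \emph{A quasi-periodic minimal surface},
arXiv:math/0609489.

\bibitem{Vr} M. N. Vrahatis, \emph{A short proof and a generalization of
Miranda's existence theorem}, Proc. Amer. Math. Soc. \textbf{107} (1989),
701--703.

\bibitem{WHW} M. Weber, D. Hoffman and M. Wolf, \emph{An embedded genus-one
helicoid}, Ann. of Math. (2) \textbf{169} (2009), 347--448; arXiv:math/0401080.

\end{thebibliography}

\end{document}
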